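\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmclass}{Theorem 1(ii)}
\newtheorem*{thmderived}{Theorem 2}
\newtheorem*{thmsharp}{Theorem 3}

\begin{document}

\title[Derived length of state-closed nilpotent groups]{A Short Proof of the
Berlatto--Sidki Bounds for State-closed Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homomorphism $f$ into a group $G$ from a subgroup of finite index $m$
determines a state-closed action $\varphi$ of $G$ on the $m$-ary tree. For $G$
finitely generated, torsion-free and nilpotent, Berlatto and Sidki proved that
the number of prime factors of $m$ bounds the derived length of $G$ if $f$ is
simple, and the class of $G$ if $f$ is strongly simple. We give a short
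elementary proof of both bounds. The first follows from an induction of a few
lines, once it is stated for $G^{\varphi}$ and arbitrary $f$. Carried out one
prime at a time, the same induction lowers this bound to the largest exponent
of a prime in $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and $H$ a subgroup of finite index $m$. A homomorphism
$f:H\rightarrow G$ is called a \textit{virtual endomorphism}, and $(G,H,f)$ a
\textit{triple} of degree $m$. A subgroup $K$ is \textit{$f$-invariant} if
$K\leq H$ and $K^{f}\leq K$. The largest $f$-invariant normal subgroup of $G$
is written $f$-$core(H)$. One says that $f$ is \textit{simple} if this subgroup
is trivial, and \textit{strongly simple} if every $f$-invariant subgroup,
normal or not, is trivial.

These notions come from actions on rooted trees: a triple gives a state-closed
representation $\varphi$ of $G$ on the $m$-ary tree, with kernel
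$f$-$core(H)$; see \cite{NekSid,Nek}. Nekrashevych and Sidki \cite{NekSid}
treated free abelian groups, and Berlatto and Sidki \cite{BerSid} began the
study of $\mathfrak{T}$-groups, that is, finitely generated torsion-free
nilpotent groups. Later, Bondarenko and Kravchenko \cite{BonKra} and Mathieu
\cite{Mat} used the Mal'cev Lie algebra to study, respectively, finite-state
actions of $\mathfrak{T}$-groups and the existence and minimal degree of
faithful level-transitive ones.

Write $G^{(i)}$ for the terms of the derived series, with $G^{(0)}=G$, and
$s(G)$, $c(G)$ for the derived length and the nilpotency class. If
$m=p_{1}^{a_{1}}\cdots p_{r}^{a_{r}}$ with distinct primes $p_{i}$, put
$l(m)=\sum a_{i}$ and $a(m)=\max a_{i}$, with $l(1)=a(1)=0$. Our purpose is to
reprove the main result of Berlatto and Sidki \cite[Theorem 3]{BerSid}.

\begin{theorem}[Berlatto--Sidki]
Let $(G,H,f)$ be a triple of degree $m$, where $G$ is a $\mathfrak{T}$-group.

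(i) If $f$ is simple, then $s(G)\leq l(m)$.

(ii) If $f$ is strongly simple, then $c(G)\leq l(m)$.
\end{theorem}

The original proof of (i), the only one we know in the literature, is an
induction within the class of simple triples on $\mathfrak{T}$-groups. Most of
the work goes into staying in that class. First $f$ is shown to be injective,
by means of the tree representation and a result on nilpotent subgroups of
wreath products \cite[Section 4]{BerSid}. Then one factors out the centre, next
a core to recover simplicity, and finally the torsion this may have created,
checking that simplicity survives \cite[Lemma 2, Proposition 3]{BerSid}.

We avoid these steps by leaving simplicity out of the inductive statement. In
Subsection 3.1 we prove the following, which contains Theorem 1(i).

\begin{theorem}
Let $(G,H,f)$ be any triple of degree $m$, where $G$ is torsion-free and
nilpotent. Then $G^{(l(m))}\leq f$-$core(H)$; that is,
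$s(G^{\varphi})\leq l(m)$.
\end{theorem}

For $\mathfrak{T}$-groups, this is how the bound is phrased in the abstract of
\cite{BerSid}, although the theorem proved there assumes $f$ to be simple.

Two ideas are taken from Berlatto and Sidki. One is that an invariant subgroup
of a central quotient lifts to a subgroup whose derived group is invariant
(Lemma 1(ii) below); it occurs in their proof of
\cite[Proposition 3]{BerSid}. The other is the plan for Theorem 1(ii), which is
to reduce to an abelian subgroup and use a characteristic polynomial
\cite[Subsection 5.2]{BerSid}. They conclude with the polynomial criterion for
simplicity on free abelian groups (see \cite[Proposition 2.9.2]{Nek}). In
Subsection 3.2 we exhibit the invariant subgroup directly, by comparing ranks.

The proof of Theorem 1 occupies Sections 2 and 3, and uses from the theory of
nilpotent groups only the three textbook facts of Subsection 2.1. Section 4 is
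a supplement. Berlatto and Sidki ask in their introduction whether the bound
$l(m)$ can be improved under further conditions. Our induction improves it with
no further conditions.

\begin{theorem}
Under the hypotheses of Theorem 2, $s(G^{\varphi})\leq a(m)$.
\end{theorem}

\section{Quotient triples}

\subsection{Three facts on nilpotent groups}

Let $G$ be nilpotent, with lower central series $\gamma_{k}(G)$. The following
are standard; see \cite{Hall} or \cite[Chapter 5]{Rob}.

\smallskip
I. The commutators $[x_{1},\ldots,x_{k}]$ with $x_{i}\in G$ generate
$\gamma_{k}(G)$, and modulo $\gamma_{k+1}(G)$ they are multiplicative in each
entry. In particular,
\[
[x_{1}^{n},\ldots,x_{k}^{n}]\equiv[x_{1},\ldots,x_{k}]^{n^{k}}
\pmod{\gamma_{k+1}(G)}.
\]

II. If $G$ is torsion-free and $x^{k}$ is central for some $k\geq1$, then $x$
is central. (Otherwise take $y\in\gamma_{j}(G)$ with $[y,x]\neq e$ and $j$ as
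large as possible. Then $x$ commutes with $[y,x]$, so
$[y,x]^{k}=[y,x^{k}]=e$, a contradiction.)

\smallskip
III. If $G$ is finitely generated, so are its subgroups.

\subsection{A central quotient}

Let $(G,H,f)$ be a triple of degree $m$, with $G$ torsion-free and nilpotent of
class $c\geq1$. Put $n=m!$, so that $x^{n}\in H$ for every $x\in G$, and define
\[
C=\{x\in G\mid x^{k}\in\gamma_{c}(G)\text{ for some }k\geq1\}.
\]
By II, $C$ lies in the centre $Z(G)$. Hence it is a normal subgroup, and
$\overline{G}=G/C$ is torsion-free. Since $\gamma_{c}(G)\leq C\leq Z(G)$, the
subgroup $C$ is nontrivial and $\overline{G}$ has class $c-1$. Put
$\overline{H}=HC/C$ and $\overline{m}=[G:HC]$. As
$m=\overline{m}\,[HC:H]$,
\begin{equation}
\text{either }C\leq H\text{ and }\overline{m}=m,\quad\text{or}\quad
l(\overline{m})\leq l(m)-1.  \label{alt}
\end{equation}

\begin{lemma}
(i) $(C\cap H)^{f}\leq C$. Thus $\overline{f}:Ch\mapsto Ch^{f}$ $(h\in H)$ is
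well defined, and $(\overline{G},\overline{H},\overline{f})$ is a triple of
degree $\overline{m}$.

(ii) If $L/C$ is $\overline{f}$-invariant, then $(L\cap H)^{f}\leq L$ and
$L^{\prime}$ is $f$-invariant.
\end{lemma}

\begin{proof}
(i) By I, the abelian group $\gamma_{c}(G)$ has generators whose $n^{c}$th
powers lie in $\gamma_{c}(H)$. So if $x\in C\cap H$, then
$x^{k}\in\gamma_{c}(H)$ for some $k\geq1$. Hence
$(x^{f})^{k}\in\gamma_{c}(G)$, and $x^{f}\in C$.

(ii) Let $M=L\cap H$. The hypothesis says that $L=MC$ and $M^{f}\leq L$. As $C$
is central, $L^{\prime}=M^{\prime}\leq H$, and
$(L^{\prime})^{f}=(M^{f})^{\prime}\leq L^{\prime}$.
\end{proof}

We keep this notation for the rest of the paper.

\section{The two bounds}

\subsection{Derived length}

\begin{thmderived}
If $G$ is torsion-free and nilpotent and $(G,H,f)$ has degree $m$, then
$G^{(l(m))}$ lies in an $f$-invariant normal subgroup of $G$.
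\end{thmderived}

\begin{proof}
We use induction on the class, starting with the trivial group. Let $L/C$ be
$\overline{f}$-$core(\overline{H})$. Then $L$ and $L^{\prime}$ are normal in
$G$, and $G^{(l(\overline{m}))}\leq L$ by induction. If $C\leq H$, then
$G^{(l(m))}\leq L\leq H$, and $L$ is $f$-invariant by Lemma 1(ii). If not, then
$G^{(l(m))}\leq L^{\prime}$ by (\ref{alt}), and $L^{\prime}$ is $f$-invariant
by Lemma 1(ii).
\end{proof}

When $f$ is simple this gives $G^{(l(m))}=\{e\}$, which is Theorem 1(i).

\subsection{Nilpotency class}

We prove the second bound in contrapositive form.

\begin{thmclass}
If $G$ is a $\mathfrak{T}$-group and $(G,H,f)$ has degree $m$ with
$c(G)>l(m)$, then $G$ has a nontrivial $f$-invariant subgroup.
\end{thmclass}

\begin{proof}
We use induction on $c=c(G)\geq1$. If $C\leq H$, then $C$ is such a subgroup by
Lemma 1(i); this covers $c=1$, where $m=1$. Otherwise
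$c-1>l(\overline{m})$ by (\ref{alt}), so $\overline{G}$ has a nontrivial
$\overline{f}$-invariant subgroup $L/C$. By Lemma 1(ii) we are done unless
$L^{\prime}=\{e\}$.

In that case $L$ and $L/C$ are free abelian of finite rank, by III, and we
write them additively. Let
$t^{d}+b_{d-1}t^{d-1}+\cdots+b_{0}\in\mathbb{Z}[t]$ be the characteristic
polynomial of $\overline{f}$ on $L/C$; here $d\geq1$ is the rank of $L/C$.
Since $nL\leq L\cap H$ and $(L\cap H)^{f}\leq L$, the map $f$ sends $n^{j}L$
into $n^{j-1}L$ for $j\geq1$. So for $v\in n^{d}L$ the iterates
$v_{i}=v^{f^{i}}$ are defined for $0\leq i\leq d$, and lie in $H$ for $i<d$. By
the Cayley--Hamilton theorem, the homomorphism
\[
v\mapsto v_{d}+b_{d-1}v_{d-1}+\cdots+b_{0}v_{0}
\]
maps $n^{d}L$ into $C$. As $C$ has smaller rank than $n^{d}L$, some $v\neq0$ is
in the kernel. For this $v$, the subgroup
$\langle v_{0},\ldots,v_{d-1}\rangle$ is nontrivial and $f$-invariant.
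\end{proof}

This completes the proof of Theorem 1.

\section{A sharper bound and an application}

We now run the induction of Subsection 3.1 at a single prime $p$. By a
\textit{$p^{\prime}$-power} of $x$ we mean an element $x^{k}$ with $k\geq1$
prime to $p$. The next lemma belongs to P.~Hall's theory of isolators
\cite{Hall}; we include its proof.

\begin{lemma}
Let $U$ be a subgroup of a nilpotent group $L$. If every element of $L$ has a
$p^{\prime}$-power in $U$, then every element of $L^{\prime}$ has a
$p^{\prime}$-power in $U^{\prime}$.
\end{lemma}

\begin{proof}
The subgroups $U_{k}=U^{\prime}\gamma_{k}(L)$, $k\geq2$, descend from
$L^{\prime}$ to $U^{\prime}$ in finitely many steps. As $\gamma_{k}(L)$ is
central modulo $\gamma_{k+1}(L)$, the subgroup $U_{k+1}$ is normal in $U_{k}$,
and the quotient is abelian and generated by the images of the commutators
$[x_{1},\ldots,x_{k}]$ with $x_{i}\in L$. Given the $x_{i}$, choose $r$ prime
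to $p$ with all $x_{i}^{r}\in U$. Then
$[x_{1},\ldots,x_{k}]^{r^{k}}\in U_{k+1}$ by I. So every element of $U_{k}$ has
a $p^{\prime}$-power in $U_{k+1}$.
\end{proof}

\begin{proposition}
Let $G$ be torsion-free and nilpotent, let $(G,H,f)$ have degree $m$, and let
$p^{u}$ be the largest power of $p$ dividing $m$. Then $G$ has a normal
subgroup $N\geq G^{(u)}$ such that $(N\cap H)^{f}\leq N$ and every element of
$N$ has a $p^{\prime}$-power in $H$.
\end{proposition}

\begin{proof}
We use induction on the class, starting with the trivial group. Let $L/C$ be
such a subgroup for $(\overline{G},\overline{H},\overline{f})$, let
$\overline{u}$ be the exponent of $p$ in $\overline{m}$, and put $M=L\cap H$.
Then $L$ is normal in $G$, $G^{(\overline{u})}\leq L$, $M^{f}\leq L$, and every
element of $L$ has a $p^{\prime}$-power in $L\cap HC=MC$.

If $\overline{u}=u$, then $H$ is a normal subgroup of $HC$ of index prime to
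$p$, and we take $N=L$.

If $\overline{u}<u$, let $N$ consist of the elements of $L$ with a
$p^{\prime}$-power in $L^{\prime}$. This is a subgroup because $L/L^{\prime}$
is abelian. It is normal in $G$, and $G^{(u)}\leq L^{\prime}\leq N$. By
Lemma 2, each $x\in N$ has a $p^{\prime}$-power $x^{k}$ in
$(MC)^{\prime}=M^{\prime}\leq H$. If moreover $x\in H$, then $x^{f}\in L$ and
$(x^{f})^{k}\in(M^{f})^{\prime}\leq L^{\prime}$, so $x^{f}\in N$.
\end{proof}

\begin{thmsharp}
If $G$ is torsion-free and nilpotent and $(G,H,f)$ has degree $m$, then
$G^{(a(m))}\leq f$-$core(H)$.
\end{thmsharp}

\begin{proof}
For each prime $p$ let $N_{p}$ be given by Proposition 1. The intersection $K$
of all the $N_{p}$ is normal and contains $G^{(a(m))}$. For $x\in K$, the
subgroup $\{k\in\mathbb{Z}\mid x^{k}\in H\}$ of $\mathbb{Z}$ lies in no
$p\mathbb{Z}$, so $x\in H$. Thus $K\leq H$, and
$K^{f}\leq(N_{p}\cap H)^{f}\leq N_{p}$ for every $p$. Hence $K$ is
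$f$-invariant.
\end{proof}

\begin{corollary}
A torsion-free nilpotent group with a simple virtual endomorphism of
square-free degree is abelian.
\end{corollary}

For $\mathfrak{T}$-groups and surjective $f$, this is
\cite[Theorem 5]{BerSid}. In \cite[Subsection 5.3]{BerSid} it is left open
whether a non-abelian $\mathfrak{T}$-group can have a simple triple of degree
$pq$, with $p$ and $q$ distinct primes. By Corollary 1, it cannot.

\end{document}
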